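\documentclass[journal,a4paper,10pt]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}
\title{Combinatorial Multi-Access Coded Caching:\\ A Short Achievability Proof via\\ Ordered Subfile Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a combinatorial multi-access network, a server holds $N$ files, there are $C$ caches of size $M$, and one user is attached to each set of $r$ caches. Namboodiri and Rajan proved that, for every $t\in\{1,\dots,C-r+1\}$, coded placement achieves the rate $\binom{C}{t+r}/\binom{C}{t}$ at $M=\frac{N}{r}\big(1-\binom{C-r}{t}/\binom{C}{t}\big)$. Their construction uses two levels of MDS coding. We give a short proof of this theorem that uses one level. The pieces of a file are indexed by ordered $t$-tuples of caches, and a user obtains a piece from the first cache in its tuple that the user can access. The placement is given by a single formula, decoding needs only the invertibility of a Vandermonde matrix, and the cache size is read off from a partition of the tuples. The scheme is explicit, has zero error, and covers all parameters without a case distinction.
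\end{abstract}

\section{Introduction}
\label{intro}
Caches allow a network to move part of its traffic from busy hours to idle ones. Maddah-Ali and Niesen \cite{MaN} showed that the saving is much larger when the cached data serve as side information, so that one coded broadcast is useful to many users. Their caches hold plain pieces of the files. Storing coded combinations of the pieces can reduce the load further \cite{CFL}.

In multi-access coded caching (MACC), introduced in \cite{HKD}, every user reads several caches. Muralidhar, Katyal and Rajan \cite{MKR} proposed the combinatorial model, which has one user for each $r$-subset of the $C$ caches. Their scheme, called the \textit{MKR scheme}, has rate $\binom{C}{t+r}/\binom{C}{t}$ when each cache holds a fraction $t/C$ of the library. Brunero and Elia \cite{BrE} proved its optimality under uncoded placement. Variants of the model with design-based topologies, secrecy constraints and offline caches appear in \cite{CWEC,ChR,SMR}.

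An MKR user finds the same subfile in several of its caches. The main theorem of Namboodiri and Rajan \cite[Theorem 1]{NaR} removes this duplication completely: after suitable coding, smaller caches give every user the same subfiles, and the MKR delivery still applies. We call their construction the \textit{NR scheme}. It expands every subfile with a maximum distance separable (MDS) code, divides the coded pieces into batches whose sizes vary from round to round, and encodes the batches of all rounds but the first with further MDS codes. To our knowledge, this is the only proof of the theorem in the literature. Fang \textit{et al.} \cite{FLLK} have recently re-encoded caches under a fixed delivery as well, but for the cyclic topology with a secrecy requirement.

Our proof keeps the overall plan of \cite{NaR}, in which a user rebuilds its MKR subfiles step by step from stored parities. The other ingredients also have precedents. Storing only a syndrome for a decoder that has side information is Wyner's approach \cite{Wyn} to Slepian--Wolf coding \cite{SlW}. Splitting sources so that they can be decoded successively goes back to \cite{RiU}; see also \cite{CLME}. Subfiles with ordered indices are used for data rebalancing in \cite{KLN}, and sharing a joint cost by averaging over orderings is the idea of the Shapley value \cite{Sha}. What we add is the observation that ordering the indices makes the first MDS code of \cite{NaR} unnecessary, and with it the accounting by rounds and intersection sizes.

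\subsection{Contributions}
\begin{itemize}
\item We give a self-contained proof of \cite[Theorem 1]{NaR} for all $C$, $r$, $N$ and $t$. The placement is the single formula \eqref{placement}, and its size follows from the single count \eqref{count}. The endpoint $t=C-r+1$, which has a separate scheme in \cite{NaR}, needs no special treatment.
\item The theorem does not restrict the subpacketization. Ours equals that of the NR scheme for $t\leq r$ and is larger for $t>r$. As a supplement, the Appendix applies the same way of counting to a two-level scheme whose subpacketization never exceeds that of the NR scheme. The proof of the theorem does not use the Appendix.
\end{itemize}
The low-memory scheme and the converse results of \cite{NaR} are separate theorems and are not treated here.

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$ and $(n)_k=n(n-1)\cdots(n-k+1)$, with $(n)_0=1$. By convention, $0^0=1$, empty sums are zero, and $\binom{n}{k}=0$ for $k>n$. The letters $\cU$, $\cT$ and $\cS$ always denote subsets of $[C]$ of sizes $r$, $t$ and $t+r$, respectively. A set or a tuple \textit{meets} $\cU$ if at least one of its entries lies in $\cU$.

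Sections \ref{system} and \ref{prelims} contain the model, the background and an example. The theorem is stated and discussed in Section \ref{main} and proved in Section \ref{proofs}.

\section{System Model and Problem Formulation}
\label{system}
We use the $(C,r,M,N)$ combinatorial multi-access network of \cite{MKR,NaR}, where $1\leq r<C$. The server holds independent files $W_1,\dots,W_N$, each consisting of $f$ symbols of a finite field $\mathbb{F}_q$. For every $r$-subset $\cU$ of $[C]$ there is a user, also called $\cU$, who reads the caches $c\in\cU$.

In the placement phase, before the demands are known, cache $c$ is given a function $Z_c$ of the files that consists of at most $Mf$ symbols. In the delivery phase, each user $\cU$ asks for a file $W_{d_\cU}$, and the server broadcasts a message $X$ over an error-free link.

\begin{defn}
A rate $R$ is achievable at cache memory $M$ if there are a file length $f$ and a placement such that, for all demands $(d_\cU)$, some message $X$ of at most $Rf$ symbols lets every user $\cU$ recover $W_{d_\cU}$ exactly from $X$ and $(Z_c:c\in\cU)$.
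\end{defn}

Reading each block of $e$ symbols as one symbol of $\mathbb{F}_{q^e}$ changes neither $M$ nor $R$. We may therefore take the field as large as we wish in a construction, and the resulting pair $(M,R)$ is achievable for every $q$. The number of equal pieces into which a scheme cuts each file is its \textit{subpacketization}.

\section{Preliminaries}
\label{prelims}

\subsection{Review of the MKR scheme \cite{MKR}}
Each file $W_n$ is cut into $\binom{C}{t}$ subfiles $W_{n,\cT}$, and cache $c$ stores those with $c\in\cT$. Thus $M=Nt/C$. The delivery relies on just one property of this placement:
\begin{equation}
\label{property}
\text{user $\cU$ knows $W_{n,\cT}$ for all $n$ and all $\cT$ meeting $\cU$.}
\end{equation}
We restate and verify that delivery in Section \ref{proofs}. The real task is to obtain \eqref{property} from smaller caches.

\subsection{Vandermonde parities}
The only algebraic fact we need is the standard erasure decoding of Reed--Solomon codes.

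\begin{lem}
\label{vandermonde}
Let $V_1,\dots,V_p$ be vectors of equal length over $\mathbb{F}_q$, let $\alpha_1,\dots,\alpha_p\in\mathbb{F}_q$ be distinct, and let $m\leq p$. The parities $\sum_{i=1}^p\alpha_i^kV_i$, $0\leq k<m$, together with any $p-m$ of the vectors, determine the other $m$ vectors.
\end{lem}
\begin{IEEEproof}
Subtract the known terms. What remains is an $m\times m$ Vandermonde system with distinct nodes, which is invertible.
\end{IEEEproof}

\subsection{Motivating Example}
\label{example}
Take $C=6$ and $r=t=3$. The MKR scheme has rate $1/20$ at $M=N/2$. Cut each file into $120$ pieces, one for every ordered triple of distinct caches. Cache $c$ considers three lists of $20$ pieces per file, and stores the following numbers of parities of them.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
List & $(c,*,*)$ & $(*,c,*)$ & $(*,*,c)$\\
\hline
Parities stored & $20$ & $12$ & $6$\\
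\hline
\end{tabular}
\end{center}
User $\{1,2,3\}$ begins by solving the first list of each of its caches. In the second list of such a cache, a piece is now unknown only if its triple starts with $4$, $5$ or $6$. There are $3\cdot4=12$ of these, so the stored parities determine them. Once all three second lists are solved, a piece in a third list is unknown only if its first two entries both lie in $\{4,5,6\}$. There are $3\cdot2=6$ of these, and the parities again suffice.

The user now has every piece except the six indexed by the orderings of $\{4,5,6\}$. If we regard the six orderings of a set as one subfile, this is \eqref{property}. Hence the rate $1/20$ is achieved at $M=38N/120=19N/60$.

\section{Main Result}
\label{main}
We state the theorem with the memory expression used in \cite{NaR}, followed by an equivalent closed form, which is also derived in \cite[Appendices B and C]{NaR}.

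\begin{thm}[{\cite[Theorem 1]{NaR}}]
\label{thm:main}
Let $t\in[C-r+1]$ and $\tilde r=\min(r,t)$. The $(C,r,M,N)$ combinatorial multi-access network has the achievable rate $R=\binom{C}{t+r}/\binom{C}{t}$ when
\begin{align}
\frac{M}{N}&=\frac{t}{C}-\frac{1}{\binom{C}{t}}\sum_{i=1}^{\tilde r-1}\frac{\tilde r-i}{r}\tbinom{r}{\tilde r-i+1}\tbinom{C-r}{t-\tilde r+i-1}\label{memorysum}\\
&=\frac{1}{r}\left(1-\frac{\binom{C-r}{t}}{\binom{C}{t}}\right).\label{memoryclosed}
\end{align}
\end{thm}
Section \ref{proofs} contains the proof, including the equality of \eqref{memorysum} and \eqref{memoryclosed}.

By \eqref{memoryclosed}, the $r$ caches of a user are together exactly as large as the subfiles listed in \eqref{property}, so nothing may be wasted. Both proofs arrange that, when $|\cT\cap\cU|=s\geq1$, each of the $s$ caches in $\cT\cap\cU$ supplies a fraction $1/s$ of $W_{n,\cT}$ to user $\cU$. The difficulty is that one placement must do this for all users, although $s$ varies from user to user.

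The NR scheme solves this with a $[\tilde r!\,t,\tilde r!]$ MDS code inside each subfile. In round $b\in[\tilde r-1]$, a cache takes $\tilde r!/((\tilde r-b)(\tilde r-b+1))$ fresh coded pieces of each of its subfiles and encodes them again. The user decodes in decreasing order of $s$, and a telescoping sum shows that it collects enough coded pieces. The memory is a double sum that is then simplified in \cite[Appendix A]{NaR}.

With ordered indices, the division into fractions is automatic. Whatever $\cU$ is, each element of $\cT\cap\cU$ precedes the others in exactly a fraction $1/s$ of the orderings of $\cT$. No code inside the subfiles is needed, and neither $s$ nor $\tilde r$ occurs in the scheme or in its decoding.

\begin{rem}
\label{rem:sub}
Our scheme has subpacketization $t!\binom{C}{t}$ and works over a field with at least that many elements. The NR scheme has subpacketization $\tilde r!\binom{C}{t}$, which is the same for $t\leq r$ and smaller for $t>r$. If short files matter, the code inside the subfiles can be put back. The Appendix shows that $L\binom{C}{t}$ pieces then suffice, where $L=\operatorname{lcm}(1,\dots,\tilde r)$ divides $\tilde r!$.
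\end{rem}

\section{Proof of Theorem \ref{thm:main}}
\label{proofs}
Let $\cA$ be the set of the $t!\binom{C}{t}$ tuples $\ba=(a_1,\dots,a_t)$ of distinct elements of $[C]$. For a user $\cU$, a cache $c\in\cU$ and a position $j\in[t]$, put
\begin{equation*}
\cB^{\cU}_{c,j}=\{\ba\in\cA:\ a_1,\dots,a_{j-1}\notin\cU,\ a_j=c\}.
\end{equation*}
This set has size $m_j=(C-r)_{j-1}(C-j)_{t-j}$, which depends on neither $\cU$ nor $c$. For a fixed $\cU$, these sets partition the tuples that meet $\cU$, according to the value and position of their first entry in $\cU$. Therefore
\begin{equation}
\label{count}
r\sum_{j=1}^{t}m_j=t!\left(\binom{C}{t}-\binom{C-r}{t}\right).
\end{equation}

\noindent\textit{a) Placement phase:} Take $q\geq|\cA|$, and fix distinct elements $\alpha_\ba\in\mathbb{F}_q$, $\ba\in\cA$. Cut each file $W_n$ into equal pieces $W_{n,\ba}$, $\ba\in\cA$. For every $n\in[N]$ and $j\in[t]$, cache $c$ stores the parities
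\begin{equation}
\label{placement}
\sum_{\ba\in\cA:\ a_j=c}\alpha_\ba^{k}\,W_{n,\ba},\qquad 0\leq k<m_j.
\end{equation}
Hence $M/N=\sum_j m_j/|\cA|$, which by \eqref{count} is the value \eqref{memoryclosed}.

\smallskip
\noindent\textit{b) Delivery phase:} Let the subfile $W_{n,\cT}$ be the concatenation, in a fixed order, of the $t!$ pieces of $W_n$ indexed by the orderings of $\cT$. As in \cite{MKR}, for every $(t+r)$-subset $\cS$ of $[C]$ the server sends
\begin{equation*}
X_\cS=\sum_{\cU\subseteq\cS,\ |\cU|=r}W_{d_\cU,\cS\setminus\cU}.
\end{equation*}
The rate is $\binom{C}{t+r}/\binom{C}{t}$.

\smallskip
\noindent\textit{c) Decodability:} Fix a user $\cU$ and a file index $n$. We show by induction on $j=0,\dots,t$ that the user's caches determine every $W_{n,\ba}$ for which $(a_1,\dots,a_j)$ meets $\cU$. For $j=0$ there is nothing to prove. Let $j\geq1$ and $c\in\cU$. By the induction hypothesis, the user knows all the pieces that occur in \eqref{placement}, apart from the $m_j$ pieces with $\ba\in\cB^{\cU}_{c,j}$. Lemma \ref{vandermonde} recovers these from the $m_j$ parities. Doing so for each $c\in\cU$ completes the induction step. The case $j=t$ is \eqref{property}.

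It remains to recover $W_{d_\cU,\cT}$ when $\cT$ is disjoint from $\cU$. Put $\cS=\cT\cup\cU$. For any other $r$-subset $\cU'$ of $\cS$, the set $\cS\setminus\cU'$ contains the nonempty set $\cU\setminus\cU'$, and so meets $\cU$. By \eqref{property}, the user knows every term of $X_\cS$ other than $W_{d_\cU,\cT}$, and it finds this last term by subtraction.

\smallskip
\noindent\textit{d) Equality of \eqref{memorysum} and \eqref{memoryclosed}:} Fix $\cU$. The number of sets $\cT$ with $|\cT\cap\cU|=s$ is $h_s=\binom{r}{s}\binom{C-r}{t-s}$. Counting the pairs $(c,\cT)$ with $c\in\cT\cap\cU$ gives $\sum_{s=1}^{\tilde r}sh_s=r\binom{C-1}{t-1}=\frac{rt}{C}\binom{C}{t}$. Thus
\begin{equation*}
\tbinom{C}{t}-\tbinom{C-r}{t}=\sum_{s=1}^{\tilde r}h_s=\frac{rt}{C}\tbinom{C}{t}-\sum_{s=2}^{\tilde r}(s-1)h_s.
\end{equation*}
Divide by $r\binom{C}{t}$ and put $s=\tilde r-i+1$. The left side becomes \eqref{memoryclosed} and the right side becomes \eqref{memorysum}. \hfill$\blacksquare$

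\section{Conclusion}
\label{conclusion}
The trade-off of Namboodiri and Rajan is achieved by one layer of Vandermonde parities, once the pieces of a file are indexed by ordered tuples of caches. Sorting the tuples by their first entry in a user's access set gives both the decoding order and the cache size.

\appendix[A Variant with Smaller Subpacketization]
We prove the last assertion of Remark \ref{rem:sub}. The construction is a streamlined form of the two-level encoding of \cite{NaR}, analysed by a count like \eqref{count}.

Let $L=\operatorname{lcm}(1,\dots,\tilde r)$ and $q\geq\max\big(tL,\binom{C-1}{t-1}\big)$. Cut each file into $\binom{C}{t}$ subfiles $W_{n,\cT}$, and each subfile into $L$ pieces. Encode these $L$ pieces with a $[tL,L]$ Reed--Solomon code into coded pieces $Y^{c,j}_{n,\cT}$, where $c\in\cT$ and $j\in[L]$. Any $L$ of them determine $W_{n,\cT}$. For $c\in\cU$ and $j\in[L]$, put
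\begin{equation*}
\cD^{\cU}_{c,j}=\{\cT:\ c\in\cT,\ (j-1)|\cT\cap\cU|<L\}.
\end{equation*}
Relabelling the caches shows that the size $m'_j$ of this set depends on neither $\cU$ nor $c$. For every $n$ and $j$, cache $c$ stores $m'_j$ parities, as in Lemma \ref{vandermonde}, of the list $(Y^{c,j}_{n,\cT}:\cT\ni c)$.

User $\cU$ recovers the lists of its caches in the order $j=1,\dots,L$. Before step $j$, it holds $(j-1)|\cT\cap\cU|$ coded pieces of each $W_{n,\cT}$ from the earlier lists. It can therefore compute all the entries of the $j$th list of a cache $c\in\cU$, apart from the $m'_j$ entries with $\cT\in\cD^{\cU}_{c,j}$. Lemma \ref{vandermonde} supplies these. After step $L$, it has at least $L$ coded pieces of every subfile whose index meets $\cU$. So \eqref{property} holds, and the delivery of Section \ref{proofs} applies.

Finally, suppose that $|\cT\cap\cU|=s\geq1$. Since $s$ divides $L$, the set $\cT$ lies in $\cD^{\cU}_{c,j}$ for exactly $s\cdot(L/s)=L$ pairs $(c,j)$. Hence $r\sum_{j=1}^{L}m'_j=L\big(\binom{C}{t}-\binom{C-r}{t}\big)$. Each parity is a fraction $1/\big(L\binom{C}{t}\big)$ of a file, so the memory is again given by \eqref{memoryclosed}. \hfill$\blacksquare$

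\end{document}
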